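\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Di}{\lozenge}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\clA}{\mathcal A}
\newcommand{\clF}{\mathcal F}
\newcommand{\clH}{\mathcal H}
\newcommand{\emp}{\varnothing}
\newcommand{\restr}{{\upharpoonright}}
\title{On hereditarily pretransitive Kripke frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the problem of the finite model property for pretransitive subframe logics.
Call a frame hereditarily $m$-transitive if all its subframes satisfy $R^*=\bigcup_{i\le m}R^i$.
The logic of all such frames has the finite model property and is decidable for $m\le2$, and has neither property for $m\ge3$.
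Every canonical $2$-transitive subframe logic has the finite model property, and canonicity cannot be omitted.
\end{abstract}

\section{Introduction and main results}

A modal logic has the \emph{finite model property} (FMP) if it is the logic of a class of finite Kripke frames. Together with a finite axiomatization, this property gives decidability. It is therefore useful to know which general conditions on a class of frames guarantee it.

\paragraph{Subframes and finite models.}
One such condition was found by Fine \cite{Fine85}: if a class of transitive frames is closed under subframes, then its logic has the FMP. Bezhanishvili, Ghilardi and Jibladze \cite{BGJ} extended this to frames with $R^2\subseteq R\cup R^0$. Closure under subframes alone is not enough. Subframe logics may lack the FMP \cite{Wolter}, and a universal first-order class may have an undecidable modal logic \cite{Hem}.

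The natural intermediate assumption is \emph{pretransitivity}. A frame $(W,R)$ is \emph{$m$-transitive} if $R^*=\bigcup_{i\le m}R^i$, where $R^*$ is the reflexive transitive closure of $R$. Thus \cite{BGJ} covers $m\le1$. The following is Problem~3 of Kudinov and Shapirovsky \cite{KS24}.

\begin{question}\label{q1}
Does the logic of every class of $m$-transitive frames closed under subframes have the FMP?
\end{question}

There is a largest class of this kind, which we denote by $\clH(m)$. Its logic is the least $m$-transitive subframe logic.

\begin{question}\label{q2}
For which $m$ does the logic of $\clH(m)$ have the FMP?
\end{question}

The case $m=2$ is posed in \cite{KS24} and by Dvorkin \cite[Section 7.3]{Dv}. These two papers contain the closest earlier results. The first proves the FMP for canonical subframe logics containing $\Di^{m+1}p\to\Di p\vee p$. The second proves it for canonical subframe extensions of a family of weaker pretransitive logics. Neither covers $\clH(m)$ for $m\ge2$.

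\paragraph{Main results.}
We answer both questions.

Theorem~\ref{thm:fmp} states that every canonical $2$-transitive subframe logic has the FMP. This includes the logic of $\clH(2)$, and the logic of every elementary class of $2$-transitive frames closed under subframes.

Theorem~\ref{thm:nofmp} gives a class of $2$-transitive frames, closed under subframes, whose logic lacks the FMP. So the answer to Question~\ref{q1} is negative for every $m\ge2$.

Theorem~\ref{thm:undec} states that for $m\ge3$ the logic of $\clH(m)$ is undecidable, even if only frames of height $1$ are admitted. So the answer to Question~\ref{q2} is: exactly for $m\le2$.

The positive proof bears some resemblance to the work of Kudinov and Shapirovsky on frames of finite height \cite{KS17}. They start from the finite partition induced by a formula, make the clusters finite, and then pass through the finitely many layers of the frame. Our frames may have infinite height, and their quotients need not stay in the class. We bound clusters and height for auxiliary relations, defined from $R$ and the partition, and we select points instead of identifying them. Residues of path lengths, used in \cite{KS17} to make clusters finite, serve in our negative proof to create shortcuts that carry no information.

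\medskip
Section~\ref{sec:prel} contains preliminaries. In Section~\ref{sec:sel} we bound finite selections in frames from $\clH(2)$. Section~\ref{sec:fmp} treats the FMP for $m=2$, and Section~\ref{sec:undec} treats undecidability for $m\ge3$. Corollaries and remaining questions are in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prel}

\subsection{Language and semantics}
We consider normal logics with one modality $\Di$ and countably many variables; see \cite{CZ} for the standard notions. Put $\Box^{\le m}\varphi=\bigwedge_{i\le m}\Box^i\varphi$. The logic of a class $\clF$ of frames is denoted by $\Log\clF$.

Let $F=(W,R)$. We write $R(x)=\{y\mid xRy\}$, and say that $x$ \emph{sees} $y$ if $xRy$. A \emph{subframe} of $F$ is its restriction $F\restr S$ to an arbitrary nonempty $S\subseteq W$. The \emph{height} of $F$ is the height of the partial order induced by $R^*$.

A logic is \emph{canonical} if it is valid in its canonical frame. It is \emph{$m$-transitive} if it contains $\Di^{m+1}p\to\bigvee_{i\le m}\Di^ip$. A Kripke complete logic is a \emph{subframe logic} if the class of all its frames is closed under subframes.

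\begin{proposition}\label{prop:elem}
If $\clF$ is closed under subframes, then $\Log\clF$ is a subframe logic. If $\clF$ is elementary, then $\Log\clF$ is canonical.
\end{proposition}
\begin{proof}
Let $\varphi^q$ result from $\varphi$ by replacing each $\Di$ with $\Di(q\wedge\cdot)$, for a fresh variable $q$. A frame validates $q\to\varphi^q$ iff all its subframes validate $\varphi$. So $\varphi\in\Log\clF$ implies $q\to\varphi^q\in\Log\clF$, which gives the first claim. The second is Fine's theorem \cite{Fine75}.
\end{proof}

\subsection{Partitions and selections}
\begin{definition}
Let $\clA$ be a finite partition of a frame $(W,R)$. A \emph{request} is a pair $(x,U)$ with $U\in\clA$ and $R(x)\cap U\ne\emp$. Its \emph{owner} is $x$, and its \emph{witnesses} are the points of $R(x)\cap U$.

For $K\subseteq W$, a set $S\subseteq W$ is \emph{saturated modulo $K$} if every request with owner in $S$ has a witness in $S\cup K$. If $K=\emp$, we call $S$ \emph{saturated}.
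\end{definition}

In a model $M$, the partition \emph{induced by $\varphi$} puts two points in the same class iff they satisfy the same subformulas of $\varphi$. Induction on subformulas gives the usual selection lemma.

\begin{proposition}\label{prop:sel}
If $S$ is saturated for the partition induced by $\varphi$ and $x\in S$, then $M,x\models\varphi$ iff $M\restr S,x\models\varphi$.
\end{proposition}

\subsection{Hereditarily pretransitive frames}
A \emph{path of length $n$} is a sequence $x_0Rx_1R\dots Rx_n$. It is \emph{chordless} if its points are distinct and $x_i$ does not see $x_j$ whenever $j\ge i+2$. Backward edges are not restricted.

Shortest paths are chordless, and a chordless path is shortest in the subframe on its points. Hence $F\in\clH(m)$ iff $F$ has no chordless path of length $m+1$. This is the reducible path property of Shapirovsky and Shehtman \cite{SS16}. It corresponds to the Sahlqvist formula
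\[
p_0\wedge\Di(p_1\wedge\Di(p_2\wedge\dots\wedge\Di p_{m+1}))\to
\bigvee_{i<j}\Di^i(p_i\wedge p_j)\vee\bigvee_{i+1<j}\Di^i(p_i\wedge\Di p_j).
\]
So $\Log\clH(m)$ is canonical and finitely axiomatizable.

Let $\clH(m,h)$ consist of the frames in $\clH(m)$ of height at most $h$. By \cite{KS17}, extending a canonical pretransitive logic with the formula that defines height at most $h$ gives a canonical logic. So $\Log\clH(m,h)$ is finitely axiomatizable too.

\section{Finite selections in $\clH(2)$}\label{sec:sel}

\begin{theorem}\label{thm:bound}
There is a function $b\colon\mathbb N\to\mathbb N$ with the following property. Let $(W,R)\in\clH(2)$ be partitioned into at most $k$ classes, and let $K\subseteq W$. If a point belongs to a finite set saturated modulo $K$, then it belongs to such a set of size at most $b(k)$.
\end{theorem}

We need two lemmas. The first is the only place where the assumption $m=2$ is essential.

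Consider a path $x_0,\dots,x_n$ whose edges $(x_i,x_{i+1})$ have colours $e(i)$. Call it \emph{rigid} if its points are distinct and $x_i$ does not see $x_{j+1}$ whenever $i<j$ and $e(i)=e(j)$.

\begin{lemma}\label{lem:rigid}
For every $k$ there is $N(k)$ such that, in frames from $\clH(2)$, rigid paths with at most $k$ colours have length less than $N(k)$.
\end{lemma}
\begin{proof}
By induction on $k$, with $N(0)=1$. Let $k>0$ and $L=N(k-1)$, and consider a rigid path $x_0,\dots,x_n$ with at most $k$ colours. By the induction hypothesis, any $L$ consecutive edges carry all $k$ colours.

Say that an index $r$ has a \emph{forward gap of length $\ell\ge1$ at $a$} if $r<a\le n-\ell$ and $x_r$ sees $x_a$ but none of $x_{a+1},\dots,x_{a+\ell}$. Dually, $t$ has a \emph{backward gap of length $\ell$ at $c$} if $\ell\le c<t$ and $x_t$ is seen by $x_c$ but by none of $x_{c-\ell},\dots,x_{c-1}$. Reversing both $R$ and the path preserves membership in $\clH(2)$ and rigidity, and exchanges the two kinds of gaps. So every statement below has a valid dual.

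\smallskip
\emph{Step 1. Gaps have length at most $L$.}
Let $r$ have a forward gap of length $\ell$ at $a$. Let $a<s\le a+\ell$ and $s<t$. The path $x_r,x_a,x_s,x_t$ cannot be chordless, so
\begin{equation}\label{eq:gap}
\text{if } x_aRx_sRx_t \text{ and } x_r \text{ does not see } x_t, \text{ then } x_aRx_t.
\end{equation}
By induction on $s$, it follows that $x_a$ sees all of $x_{a+1},\dots,x_{a+\ell}$. If $\ell>L$, then $e(j)=e(a)$ for some $j$ with $a<j\le a+L$. Then $x_aRx_{j+1}$, contrary to rigidity.

\smallskip
\emph{Step 2. If some index has forward gaps of length $\ell$ at $g\ge1$ places, then some index has backward gaps of length $\ell+1$ at no fewer than $(g/k-1)/L$ places.}
Let $r$ be the given index. Among its $g$ places choose $a_1<\dots<a_q$, where $q\ge g/k$, with the same colour $e(a_i)$. Put $t=a_q+1$. Then $x_r$ does not see $x_t$.

Fix $i<q$. Since $x_r$ sees $x_{a_q}$, we have $a_i+\ell<a_q$. By rigidity, $x_{a_i}$ does not see $x_t$. By \eqref{eq:gap}, neither does any of $x_{a_i+1},\dots,x_{a_i+\ell}$. Let $c_i$ be the least index above $a_i$ with $x_{c_i}Rx_t$; it is at most $a_q$. Then $t$ has a backward gap at $c_i$ of length $c_i-a_i\ge\ell+1$, and hence one of length exactly $\ell+1$. By Step~1, $c_i-a_i\le L$. So there are at least $(q-1)/L$ distinct indices $c_i$.

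\smallskip
\emph{Step 3.}
At least $\lfloor(n-1)/L\rfloor$ indices $j\ge1$ satisfy $e(j)=e(0)$. For each of them, $x_0$ does not see $x_{j+1}$. If $a$ is the greatest index in $[1,j]$ with $x_0Rx_a$, then $0$ has a forward gap of length $j+1-a\le L$ at $a$. Hence $0$ has forward gaps of length $1$ at no fewer than $\lfloor(n-1)/L\rfloor/L$ places.

Now apply Step~2 and its dual alternately, $L$ times in all. If $n$ is large enough in terms of $k$ and $L$, we obtain a gap of length $L+1$. This contradicts Step~1.
\end{proof}

In the next lemma we bound clusters and height separately, as in \cite{KS17}. The merging of cycles resembles the contraction step in Edmonds' algorithm for optimum branchings \cite{Ed}.

\begin{lemma}\label{lem:finite}
Let $(W,R)\in\clH(2)$ be partitioned into at most $k$ classes, and let $x\in W$. Suppose that
\begin{itemize}
\item[$(*)$] every finite nonempty $B\subseteq W\setminus\{x\}$ contains all witnesses of some request whose owner is outside $B$.
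\end{itemize}
Then $W$ is finite.
\end{lemma}
\begin{proof}
For a set $D$ of requests, write $y\to_Dz$ if $z$ is a witness of a request in $D$ owned by $y$. Take a shortest $\to_D$-path between two points, and colour each edge by the class of its endpoint. This path is rigid: if $e(i)=e(j)$, $i<j$ and $x_iRx_{j+1}$, then $x_i\to_Dx_{j+1}$, which shortens it. By Lemma~\ref{lem:rigid},
\begin{equation}\label{eq:diam}
\text{for every $D$, shortest $\to_D$-paths have length less than $N(k)$.}
\end{equation}
Let $D_0$ consist of the requests with finitely many witnesses. The relation $\to_{D_0}$ is finitely branching. By \eqref{eq:diam}, only finitely many points are $\to_{D_0}$-reachable from any given point.

\emph{Clusters.}
For a finite $B\subseteq W$, let $D(B)$ consist of the requests whose owner and all of whose witnesses lie in $B$. Call a finite nonempty $B$ \emph{tight} if its points are mutually $\to_{D(B)}$-reachable. Singletons are tight, and the union of two intersecting tight sets is tight. All tight sets containing $y$ lie in the finite set of points $\to_{D_0}$-reachable from $y$. So the maximal tight sets form a partition of $W$ into finite sets, which we call \emph{cells}.

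\emph{Height.}
For each cell $B$ not containing $x$, choose a request $d(B)$ as in $(*)$. Call the cell of its owner the \emph{parent} of $B$; it differs from $B$. The parent relation has no cycles, since the union of the cells on a cycle would be tight.

Let $B_0,\dots,B_n$ be cells such that $B_{i+1}$ is the parent of $B_i$. Put
\[
D=D(B_0)\cup\dots\cup D(B_n)\cup\{d(B_0),\dots,d(B_{n-1})\}.
\]
Every point of $B_0$ is $\to_D$-reachable from every point of $B_n$. A $\to_D$-step from $B_i$ ends in $B_i$ or $B_{i-1}$, so $n<N(k)$ by \eqref{eq:diam}.

Thus every chain of parents terminates, necessarily at the cell of $x$. Since $D\subseteq D_0$, every point is $\to_{D_0}$-reachable from $x$. So $W$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For fixed $k$, the hypotheses of Lemma~\ref{lem:finite} form a first-order theory in the language with $R$, $k$ unary predicates and the constant $x$. Here $(*)$ contributes one sentence for each size of $B$. This theory has no infinite models. By compactness, the sizes of its models are bounded by some number $b(k)$.

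Let $S$ be minimal among the finite sets that contain the given point $x$ and are saturated modulo $K$. Let $\emp\ne B\subseteq S\setminus\{x\}$. By minimality, some request with owner in $S\setminus B$ has no witness in $(S\setminus B)\cup K$. It has a witness in $S\cup K$, so its witnesses in $S$ form a nonempty subset of $B$. Thus the subframe on $S$, with the restricted partition, satisfies $(*)$. Hence $|S|\le b(k)$.
\end{proof}

\section{The finite model property for $m=2$}\label{sec:fmp}

\subsection{Canonical logics}

\begin{theorem}\label{thm:fmp}
Every canonical $2$-transitive subframe logic has the FMP.
\end{theorem}
\begin{proof}
Let $\Lambda$ be such a logic, $\varphi\notin\Lambda$, and let $F=(W,R)$ be the canonical frame of $\Lambda$. All subframes of $F$ validate $\Lambda$, so $F\in\clH(2)$. Let $\clA$ be the partition induced by $\varphi$ in the canonical model, and put $b=b(|\clA|)$. By Proposition~\ref{prop:sel}, it suffices to show that every point lies in a finite saturated set.

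Give $W$ its Stone topology. It is a compact Hausdorff space with a base consisting of its countably many clopen sets. The relation $R$ is closed in $W^2$, and the sets $U$ and $R^{-1}(U)$ are clopen for $U\in\clA$. For $K\subseteq W$, let $\Gamma(K)$ be the set of points that lie in a finite set saturated modulo $K$. The map $\Gamma$ is monotone and $\Gamma(W)=W$. We must show that $\Gamma(\emp)=W$.

Let $Z(K)$ be the set of tuples $(y_i,z_{i,U})_{1\le i\le b,\,U\in\clA}$ such that for all $i$ and $U$,
\[
y_i\notin R^{-1}(U)\quad\text{or}\quad
z_{i,U}\in R(y_i)\cap U\cap(K\cup\{y_1,\dots,y_b\}).
\]
By Theorem~\ref{thm:bound}, $\Gamma(K)$ is the projection of $Z(K)$ to the coordinate $y_1$. If $K$ is closed, then $Z(K)$ is compact, and so $\Gamma(K)$ is closed.

For a chain of closed sets $K_\alpha$ we have $Z(\bigcap K_\alpha)=\bigcap Z(K_\alpha)$. By compactness, $\Gamma(\bigcap K_\alpha)=\bigcap\Gamma(K_\alpha)$. So Zorn's lemma gives a minimal closed set $K$ with $\Gamma(K)=W$. Suppose that $K\ne\emp$.

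For each $x\in W$ fix a finite set $S_x\ni x$ saturated modulo $K$. Choosing one witness for each request that has none in $S_x$, we obtain a finite $Y_x\subseteq K\setminus S_x$ such that $S_x$ is saturated modulo $Y_x$. Since $x\notin Y_x$, some clopen neighbourhood $O$ of $x$ misses $Y_x$, and then $x\in\Gamma(K\setminus O)$.

Therefore $K$ is covered by the countably many closed sets $O\cap\Gamma(K\setminus O)$, with $O$ clopen. By the Baire category theorem, one of them contains a nonempty relatively open subset of $K$. So there are clopen sets $O'\subseteq O$ such that
\[
\emp\ne K\cap O'\subseteq\Gamma(K\setminus O)\subseteq\Gamma(K'),
\qquad\text{where } K'=K\setminus O'.
\]
Take any $x\in W$. For each $z\in Y_x\cap O'$, add to $S_x$ a finite set that contains $z$ and is saturated modulo $K'$. The result is finite and saturated modulo $K'$. Hence $\Gamma(K')=W$, which contradicts the minimality of $K$.
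\end{proof}

\subsection{Canonicity cannot be omitted}

\begin{theorem}\label{thm:nofmp}
There is a class of $2$-transitive frames, closed under subframes, whose logic lacks the FMP.
\end{theorem}
\begin{proof}
Let $F$ have the points $u_i,v_i,w_i$ for $i<\omega$, and exactly the edges
\[
u_iRu_j\ (i<j),\quad u_iRv_j\ (i\le j),\quad u_iRw_j\ (\text{all }i,j),\quad
v_iRw_i,\quad w_iRw_j\ (i>j).
\]
Then $xRyRz$ implies $xRz$ unless $x$ is one of the $v_i$. No two of the $v_i$ are consecutive on a path. So every path $x_0,\dots,x_3$ has $x_0Rx_2$ or $x_1Rx_3$, and $F\in\clH(2)$. Let $\Lambda$ be the logic of the class of all subframes of $F$, and put
\[
\varphi=p\wedge\Box^{\le2}\bigl(p\to\Di p\wedge\Di(\Di\Di q\wedge\neg\Di q)\bigr).
\]
This formula holds at $u_0$ if $p$ is true exactly at the $u_i$ and $q$ exactly at $w_0$. So $\neg\varphi\notin\Lambda$.

Suppose that $\varphi$ holds at a point $x$ in a model on a subframe $G$ of $F$. Since $G$ is $2$-transitive, an infinite path of $p$-points starts at $x$. It must consist of points $u_i$ with increasing indices. Each of them sees a point satisfying $\Di\Di q\wedge\neg\Di q$. That point must be some $v_j$ with $j\ge i$ and with $w_j$ in $G$. Hence $G$ contains infinitely many $w_j$, and $x$ sees them all.

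The $(n+1)$-th of these points satisfies $\chi_n=\Di^n\top\wedge\Box^{n+1}\bot$ in $G$. Thus $\varphi\to\Di\chi_n\in\Lambda$ for all $n$. The formulas $\chi_n$ are pairwise incompatible, so $\varphi$ is not satisfiable in any finite $\Lambda$-frame.
\end{proof}

\section{Undecidability for $m\ge3$}\label{sect:undec}\label{sec:undec}

\begin{theorem}\label{thm:undec}
Let $m\ge3$. Every logic $\Lambda$ with $\Log\clH(m)\subseteq\Lambda\subseteq\Log\clH(m,1)$ is undecidable.
\end{theorem}

The absence of long chordless paths will let a formula impose rules of the form ``$x_0Rx_1Rx_2$ implies $x_0Rx_2$'' on prescribed types of points. We use such rules to compare two words letter by letter, much as for logics of context-free grammars \cite{BGM}. The difficulty is to give the intended model enough additional edges to put it in $\clH(m)$, without disturbing the comparison.

\subsection{A word problem}
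An \emph{instance} consists of a finite alphabet $\Delta$, relations $H,V\subseteq\Delta^2$, and letters $\mathsf a,\mathsf z\in\Delta$. A \emph{solution} is a word $w_1\dots w_\ell$ together with a number $n$ such that $0<n<\ell$, $n\equiv2\pmod{12}$, and
\[
w_1=\mathsf a,\quad w_\ell=\mathsf z,\quad
w_qHw_{q+1}\ \ (q<\ell),\quad w_qVw_{q+n}\ \ (q\le\ell-n).
\]

\begin{lemma}\label{lem:word}
It is undecidable whether an instance has a solution.
\end{lemma}
\begin{proof}
We use the standard coding of computations. First replace the conditions involving $\mathsf a$, $\mathsf z$ and $H$ by membership in a given regular language.

Take a deterministic Turing machine with a one-way infinite tape, started on blanks, that never leaves the left end. Write a configuration on $n-1$ cells as $\#$ followed by the cell contents, with the state attached to the scanned cell. Let the head disappear if it steps on $\#$, and let halting configurations repeat. The concatenation $c_1c_2\dots$ of successive configurations satisfies $c_{q+n}=\gamma(c_{q-1},c_q,c_{q+1})$, where $c_0=\#$ and $\gamma$ depends only on the machine.

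Consider the words whose $q$-th letter is $(c_{q-1},c_q,c_{q+1})$, for any sequence $c$ with $c_0=\#$ such that $c_1\dots c_\ell$ begins with an initial configuration followed by $\#$ and contains the halting state. Tag the first letter with $1$, the letter at the second $\#$ of $c_1\dots c_\ell$ with $2$, and no other letter. These words form a regular language. Put $sVt$ iff the middle symbol of $t$ is $\gamma(s)$, and $t$ has tag $2$ whenever $s$ has tag $1$.

In a solution, the tags force $n$ to be the length of the initial configuration. Then $c_1\dots c_\ell$ is a prefix of the computation, so the machine halts. Conversely, if it halts, every sufficiently large $n\equiv2\pmod{12}$ gives a solution.

To return to the stated form, attach to each letter the state of a finite automaton for the language after reading that letter. Let $H$ describe the transitions, and try each of the finitely many admissible pairs of first and last letters.
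\end{proof}

\subsection{The formula}
Fix an instance and a new letter $\star$. A \emph{type} is a triple $(A,i,s)$ with $s\in\Delta$, or $(B,i,s)$ with $s\in\Delta\cup\{\star\}$, where $i\in\mathbb Z_{12}$. Its entries are its \emph{side}, \emph{phase} and \emph{letter}. Arithmetic on phases is modulo $12$. We declare that
\begin{itemize}
\item $(A,i,s)$ may be followed by every $(A,i+1,s')$ and every $(B,j,\star)$;
\item $(B,j,\star)$ may be followed by $(B,j+1,\mathsf a)$;
\item $(B,j,t)$ may be followed by $(B,j+1,t')$ if $tHt'$.
\end{itemize}
A \emph{rule} is a triple of types of one of two forms:
\begin{itemize}
\item \emph{left}: $\bigl((A,i-1,s'),(A,i,s),(B,j,t)\bigr)$, where $t=\star$ or $i+j\in\{1,3\}$;
\item \emph{right}: $\bigl((A,i,s),(B,j-1,t'),(B,j,t)\bigr)$, where either $i+j=3$ and $t=s$, or $i+j=1$ and $tVs$.
\end{itemize}

Take a variable $p_\sigma$ for each type $\sigma$, and variables $d^\rho_1,\dots,d^\rho_{m-1}$ for each rule $\rho$. Call these variables \emph{labels}, and take one further variable $f$. Let $\beta$ be the disjunction of the $p_\sigma$ with side $B$, and put $\beta_j=\bigvee_{t\in\Delta}p_{(B,j,t)}$. Let $\Phi$ be the conjunction of the following formulas.
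\begin{enumerate}
\item[(F1)] $\neg(r\wedge r')$ for distinct labels $r,r'$.
\item[(F2)] $p_\sigma\to\Di p_\tau$ whenever $\sigma$ may be followed by $\tau$.
\item[(F3)] For each rule $\rho=(\sigma_0,\sigma_1,\sigma_2)$, writing $d_i$ for $d_i^\rho$:
\begin{gather*}
p_{\sigma_2}\to\Di d_1,\qquad d_i\to\Di d_{i+1}\ \ (i<m-1),\qquad
p_{\sigma_0}\vee p_{\sigma_1}\to\Box\neg d_j\ \ (\text{all }j),\\
p_{\sigma_2}\to\Box\neg d_j\ \ (j\ge2),\qquad d_i\to\Box\neg d_j\ \ (j\ge i+2).
\end{gather*}
\item[(F4)] $\beta\wedge f\to\Box(\beta\to f)$.
\end{enumerate}
Finally, put
\[
\theta=p_{(A,0,\mathsf z)}\wedge\Box^{\le m}\Phi\wedge\Box(\beta_1\to f)\wedge\Box(\beta_3\to\neg f).
\]

\begin{lemma}\label{lem:sound}
If the instance has a solution, then $\theta$ is not satisfiable in $\clH(m)$.
\end{lemma}
\begin{proof}
Suppose that $\theta$ holds at $u_0$ in a model on a frame from $\clH(m)$. Then $\Phi$ holds at all points reachable from $u_0$, and we consider only such points. Say that a point has type $\sigma$ if it satisfies $p_\sigma$.

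Let $x_0Rx_1Rx_2$, where the three types form a rule $\rho$. By (F3), this path continues through points labelled $d_1^\rho,\dots,d_{m-1}^\rho$. The resulting path has length $m+1$, and its points are distinct by (F1). It must have a chord, and (F3) excludes every chord but one. Hence $x_0Rx_2$.

Let $w_1\dots w_\ell$ and $n$ be a solution. By (F2) there is a path
\[
u_0,\dots,u_{\ell-1},v_0,\dots,v_\ell
\]
in which $u_i$ has type $(A,i,w_{\ell-i})$ and $v_j$ has type $(B,3-\ell+j,w_j)$, with $w_0=\star$. Left rules give $u_iRv_0$ for all $i$, by downward induction.

Let $c\in\{0,n\}$. We show by induction that $u_{\ell-c-j}Rv_j$ for $1\le j\le\ell-c$. First, $u_{\ell-c-j}Rv_{j-1}$. For $j=1$ this was just shown, and for $j>1$ it follows from the induction hypothesis by a left rule. The points $u_{\ell-c-j}$ and $v_j$ have letters $w_{c+j}$ and $w_j$, and their phases sum to $3-c$. So a right rule gives $u_{\ell-c-j}Rv_j$.

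Thus $u_0$ sees $v_{\ell-n}$, of phase $1$, and $v_\ell$, of phase $3$. So $f$ is true at $v_{\ell-n}$ and false at $v_\ell$. This contradicts (F4).
\end{proof}

\subsection{The model}
Let $T$ be the tree of all finite sequences of types that start with $(A,0,\mathsf z)$ and in which each entry may be followed by the next. The type of a node is its last entry. The branch leading to a $B$-node has the form $u_0,\dots,u_r,v_0,\dots,v_j$, where the $u_i$ are $A$-nodes and $v_0$ is the only node with letter $\star$.

Let $\delta(u_i,v_j)$ be the sum of the two phases. Call the pair $(u_i,v_j)$ \emph{matched} if $j\ge1$, $i+j-1\le r$, and one of the following holds:
\begin{itemize}
\item $\delta(u_i,v_j)=3$, and $v_q$ and $u_{i+j-q}$ have the same letter for $1\le q\le j$;
\item $\delta(u_i,v_j)=1$, and the letter of $v_q$ is $V$-related to that of $u_{i+j-q}$ for $1\le q\le j$.
\end{itemize}
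Define $R$ on $T$ as follows. Edges lead only from a node to its proper descendants.
\begin{itemize}
\item If $x$ and its descendant $y$ are on the same side, then $xRy$ iff $y$ is a child of $x$, or the phase of $y$ minus that of $x$ is not in $\{-3,\dots,1\}$.
\item $u_iRv_j$ iff $j=0$, or $\delta(u_i,v_j)\notin\{0,1,2,3\}$, or $(u_i,v_j)$ is matched, or $i<r$ and $(u_{i+1},v_j)$ is matched.
\end{itemize}

\begin{lemma}\label{lem:closed}
Let $x_0Rx_1Rx_2$ in $T$, and suppose that all three types occur in one rule. Then $x_0Rx_2$.
\end{lemma}
\begin{proof}
No edge leads from side $B$ to side $A$, and no edge within a side changes the phase by $0$ or $-1$. So the types of $x_0,x_1,x_2$ are those of the rule, in their given order. Also, an edge within a side that changes the phase by $1$ leads to a child.

For a left rule, the points are therefore $u_{i-1},u_i,v_j$. If $j=0$, we are done. Otherwise $\delta(u_i,v_j)\in\{1,3\}$, so $u_iRv_j$ means that $(u_i,v_j)$ is matched. Hence $u_{i-1}Rv_j$.

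For a right rule, the points are $u_i,v_{j-1},v_j$, and $\delta(u_i,v_{j-1})\in\{0,2\}$. So either $j=1$, or $(u_{i+1},v_{j-1})$ is matched. The rule supplies the remaining condition on letters, for $q=j$. Hence $(u_i,v_j)$ is matched, and $u_iRv_j$.
\end{proof}

\begin{lemma}\label{lem:tree}
$(T,R)$ has no chordless path of length $4$.
\end{lemma}
\begin{proof}
Suppose that $x_0,\dots,x_4$ is such a path. Each of its points is an ancestor of the next.

Assume first that all the points are on one side. Represent their phases, relative to that of $x_0$, by integers $g_0=0$, $g_2,g_3,g_4\in[-3,1]$ and $g_1\in[-4,4]$. This is possible because $x_0$ sees none of $x_2,x_3,x_4$, and $x_1$ does not see $x_3$. All differences lie in $[-7,7]$, so the conditions modulo $12$ become conditions on integers:
\begin{itemize}
\item $g_j-g_i\in[-3,1]$ for $j\ge i+2$;
\item each step either rises by at least $1$ or falls by at least $4$.
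\end{itemize}
It follows that rises and falls alternate. If the first step falls, then $g_1=-4$, which forces $g_3=g_4=-3$; this is impossible. If the first step rises, then $g_3,g_4\in[-2,1]$. The fourth step then cannot fall, contrary to alternation.

Now let $x_0$ be on side $A$ and $x_4$ on side $B$. If $x_2$ is on side $B$, then $x_2,x_3,x_4$ are $B$-nodes not seen by $x_0$. Otherwise $x_0,x_1,x_2$ are $A$-nodes that do not see $x_4$. In either case, three consecutive points of the path are on one side, and their phases lie among four consecutive residues. Both steps between them must then rise, by $2$ or $3$ in total. This gives a chord.
\end{proof}

Extend $(T,R)$ to a frame $F$ in two stages.
\begin{itemize}
\item For each rule $\rho=(\sigma_0,\sigma_1,\sigma_2)$ add a \emph{tail} $y_1^\rho,\dots,y_{m-1}^\rho$, each point of which sees only the next one. Nodes of types $\sigma_0$ and $\sigma_1$ see no point of this tail. Nodes of type $\sigma_2$ see only $y_1^\rho$. All other nodes of $T$ see the whole tail.
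\item Add one more point $o$, which sees and is seen by every point.
\end{itemize}

\begin{lemma}\label{lem:model}
$F\in\clH(m,1)$. If the instance has no solution, then $\theta$ is satisfiable in $F$.
\end{lemma}
\begin{proof}
The point $o$ makes the height equal to $1$. Suppose that $x_0,\dots,x_{m+1}$ is a chordless path. It avoids $o$, so it consists of nodes of $T$ followed by at most $m-1$ points of one tail. In particular, $x_0,x_1,x_2\in T$. Since $m\ge3$, Lemma~\ref{lem:tree} shows that $x_{m+1}$ lies in the tail of some rule $\rho$. None of $x_0,x_1,x_2$ sees $x_{m+1}$, so their types all occur in $\rho$. By Lemma~\ref{lem:closed}, $x_0Rx_2$, a contradiction.

Make $p_\sigma$ true exactly at the nodes of type $\sigma$, and $d_i^\rho$ exactly at $y_i^\rho$. Make $f$ true exactly at those $\beta_1$-nodes that the root $u_0$ sees, and at their descendants. Then $\Phi$ holds everywhere, and $u_0$ satisfies $p_{(A,0,\mathsf z)}\wedge\Box(\beta_1\to f)$.

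Suppose that $u_0$ sees a $\beta_3$-node $v_\ell$ at which $f$ is true. Then it also sees a $\beta_1$-node $v_j$ on the same branch, with $1\le j<\ell$. Since $u_0$ has phase $0$, both $(u_0,v_\ell)$ and $(u_0,v_j)$ are matched. Let $w_q$ be the letter of $v_q$, and put $n=\ell-j$, so that $n\equiv2\pmod{12}$.

The first match says that $u_{\ell-q}$ has letter $w_q$ for $1\le q\le\ell$. In particular, $w_\ell=\mathsf z$. The second match then says that $w_qVw_{q+n}$ for $1\le q\le\ell-n$. By the definition of $T$, we have $w_1=\mathsf a$ and $w_qHw_{q+1}$ for $q<\ell$. This is a solution. So if there is no solution, $\theta$ holds at $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
The formula $\theta$ is computable from the instance. By Lemmas~\ref{lem:sound} and~\ref{lem:model}, $\neg\theta\in\Lambda$ iff the instance has a solution. It remains to apply Lemma~\ref{lem:word}.
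\end{proof}

\section{Some corollaries}\label{sec:cor}

By Harrop's theorem, a finitely axiomatizable logic with the FMP is decidable. Combining this with Theorems~\ref{thm:fmp} and~\ref{thm:undec}, and with \cite{BGJ} for $m\le1$, we obtain the answer to Question~\ref{q2}.

\begin{corollary}
The following are equivalent: $\Log\clH(m)$ has the FMP; $\Log\clH(m)$ is decidable; $m\le2$.
\end{corollary}

Proposition~\ref{prop:elem} and Theorem~\ref{thm:fmp} give the next statement.

\begin{corollary}
If $\clF$ is an elementary class of $2$-transitive frames closed under subframes, then $\Log\clF$ has the FMP. If this logic is finitely axiomatizable, it is decidable.
\end{corollary}

By \cite{KS17}, the logic of all $m$-transitive frames of height at most $h$ has the FMP and is decidable. Theorem~\ref{thm:undec} shows that this does not carry over to the hereditary condition.

\begin{corollary}
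For $m\ge3$ and $h\ge1$, the logic $\Log\clH(m,h)$ is undecidable and lacks the FMP.
\end{corollary}

The table shows which $m$-transitive subframe logics are guaranteed to have the FMP. The first column is due to \cite{BGJ}; the other two are proved above.
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
 & $m\le1$ & $m=2$ & $m\ge3$\\ \hline
The least one & $+$ & $+$ & $-$\\ \hline
All canonical ones & $+$ & $+$ & $-$\\ \hline
All of them & $+$ & $-$ & $-$\\ \hline
\end{tabular}
\end{center}

The function $b$ of Theorem~\ref{thm:bound} bounds the size of countermodels uniformly for all the logics in Theorem~\ref{thm:fmp}. We obtained it by compactness, and the proof gives no explicit estimate.

\begin{question}
How fast must $b$ grow? What is the complexity of $\Log\clH(2)$?
\end{question}

\begin{question}
Is every finitely axiomatizable $2$-transitive subframe logic decidable, whether or not it is canonical?
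\end{question}

\end{document}
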